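\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sorting Networks of Depth $d$ and Arity $n^{4/d+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $d$, one can sort $n$ numbers by a network of depth $d$ whose comparators have arity $n^{4/d}(\log n)^{O(1)}$. More generally, depth $\lceil(4+\varepsilon)\log_k n\rceil$ suffices as soon as the arity $k$ exceeds a suitable power of $\log n$. The best published bound of this form, due to Chv\'atal, is $(48+o(1))\log_k n+115$. Our bound is asymptotically within a factor of two of the lower bound of Dobrokhotova-Maikova, Kozachinskiy and Podolskii, who determined the optimal arity for $d\le4$. The construction is probabilistic. It uses overlapping comparators whose density decays polynomially away from a center.
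\end{abstract}

\section{Introduction}

A sorting network is a sorting algorithm whose operations are fixed before the input is seen. Each operation, called a \emph{comparator}, sorts the values in a prescribed set of positions. Comparators on disjoint sets form a layer, and the number of layers is the \emph{depth}. For comparators with two inputs, Batcher~\cite{Batcher} achieved depth $O(\log^2n)$, and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} achieved depth $O(\log n)$. Their constant was reduced by Paterson~\cite{Paterson} and Chv\'atal~\cite{Chvatal}, but stayed far above the lower bound of about $3.27\log_2n$ from~\cite{Kahale}.

Networks with comparators of arity up to $k$, or \emph{$k$-sorting networks}, go back to Knuth~\cite[Problem 5.3.4.54]{Knuth}. Parker and Parberry~\cite{PP} gave a construction of depth $4\log_k^2n$ for $n$ a power of $k$. It was improved to $(2+o(1))\log_k^2n$ in~\cite{DKP24}, for $k$ growing faster than every power of $\log n$. The best published asymptotic bound that we know of is Chv\'atal's~\cite{Chvatal}. Implementing a proposal of Ajtai, Koml\'os and Szemer\'edi, he obtained depth
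\[
(48+o(1))\log_kn+115\qquad\text{as }k\to\infty.
\]

Dobrokhotova-Maikova, Kozachinskiy and Podolskii~\cite{DKP22} asked for the least arity $k_d(n)$ that permits sorting in a given constant depth $d$. They proved that $k_1(n)=k_2(n)=n$, $k_3(n)=\lceil n/2\rceil$ and $k_4(n)=\Theta(n^{2/3})$, where the last upper bound is Leighton's ColumnSort~\cite{Leighton}. For general $d$ they showed that $k_d(n)\ge(n/2)^{1/\lceil d/2\rceil}$, that is, $d\ge2\log_kn-O(1)$. Later they obtained $k_8(n)=O(n^{1/2})$~\cite{DKP24}. For $d>115$, Chv\'atal's theorem gives $k_d(n)\le n^{48/(d-115)+o(1)}$.

\paragraph*{Our results}
We prove that, for every fixed depth $d$,
\[
k_d(n)\le n^{4/d}(\log n)^{O(1)}
\]
(Theorem~\ref{thm:const}). The depth does not have to be constant. For every $\varepsilon>0$ and every $k\ge(\log n)^{c(\varepsilon)}$, there is a $k$-sorting network of depth
\[
\lceil(4+\varepsilon)\log_kn\rceil
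\]
(Theorem~\ref{thm:general}). In this range, the constant $48$ drops to $4$ and the additive term disappears. We do not prove that $4$ is optimal. Our networks are not explicit, and, unlike Chv\'atal's, they do not cover constant $k$.

Apart from the first two and the last two, all layers of the constant-depth network are produced by one random rule. Every position picks a comparator, usually one centered nearby and occasionally one centered far away. Each such layer improves our bound on the number of inversions of a binary input by a factor of about $\sqrt k$. Since there are at most $n^2$ inversions, this accounts for the constant $4$.

Several ingredients come from earlier work. Our first two layers, and the union bound over the few arrays that survive a layer, follow the separator in~\cite{Chvatal}. Treating the extreme outputs of a comparator at a coarser scale is an idea of~\cite{AKS,Paterson}. Random binary comparators with distance-dependent probabilities were studied in~\cite{Goodrich,OT}. Our last two layers are those of ColumnSort.

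\medskip
Section~\ref{sec:tech} introduces the invariant of the construction and states the main lemma. Sections~\ref{sec:const} and~\ref{sec:general} deduce the two theorems from it. Section~\ref{sec:layer} proves the main lemma.

\section{The Invariant and the Main Lemma}\label{sec:tech}

A network acts on an array with \emph{positions} $1,\dots,n$. A \emph{layer} is a partition of the positions into comparators. Each comparator rearranges the values in its positions in non-decreasing order. The \emph{arity} is the largest size of a comparator. By the zero-one principle~\cite{Knuth}, it is enough to sort binary arrays, and we consider only these. A sorting network with more than $n$ inputs yields one with $n$ inputs: put ones into the extra last positions, where they stay, and delete these positions.

The \emph{threshold} of an array with $z$ zeros is $\theta=z+1/2$. A \emph{left error} is a position $i<\theta$ holding a one. A \emph{right error} is a position $i>\theta$ holding a zero. There are equally many errors on the two sides. The \emph{distance} of position $i$ is $|i-\theta|$. The \emph{disorder} of an array is the sum of the distances of its errors; it equals the number of inversions. A comparator never moves its rightmost zero to the right or its leftmost one to the left.

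\begin{lemma}\label{lem:finish}
For every integer $R\ge1$, there are two layers of arity $4R$ that sort every array whose errors have distance at most $R$.
\end{lemma}
\begin{proof}
The errors stay in an interval of at most $2R$ positions. The first layer consists of consecutive intervals of length $4R$, and the second is its shift by $2R$. In one of them a single comparator covers all errors.
\end{proof}

Logarithms are binary, and $n$ is assumed large. We write $f\lesssim g$ if $f\le(\log n)^a g$ for a constant $a$. Throughout, $q$ is a power of $4$ that exceeds a sufficiently large power of $\log n$. Our comparators will have arity $\lesssim q^4$.

Our only probabilistic tool is Bernstein's inequality. If $\xi$ is a sum of independent indicators with mean $\mu$, then
\begin{equation}\label{eq:bern}
\Pr\big[\,|\xi-\mu|>2\sqrt{\mu u}+2u\,\big]\le2e^{-u}.
\end{equation}
To control $M$ such sums at once, we take $u=\log M+O(\log n)$.

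Between layers, each position carries a \emph{label} $A\in\{1,4,16,\dots,q^3\}$, which does not depend on the input. A label is \emph{ordinary} if $A\le q^2$ and \emph{special} otherwise. Put
\[
Y_A=\max\{1,A/q^2\},\qquad\text{so that}\quad Y_A\le q,\quad Y_A^2\le A .
\]
Fix a threshold, a side of it, a label $A$ and a power of two $X$ with $1\le X\le2n$. The \emph{class} $(A,X)$ consists of the positions on this side with label $A$ and distance in $[X/2,X)$. Given a power of two $L$, called the \emph{scale}, define the following quantities, where $Y=Y_A$:
\begin{align*}
E(A,X)&=\min\Big\{\frac{L}{q\sqrt A},\ \frac{L^2Y}{q^2X}\Big\},&
\delta(A,X)&=\frac{L^2Y}{q^2X^2}+\frac1{q^4Y},\\
N(A,X)&=\min\Big\{\frac XY,\ \max\Big\{\frac{XY}A,\frac{X^3}{AL^2Y^2}\Big\}\Big\},&
H_1(A,X)&=\frac{L^2}{q^4N(A,X)},\\
H_2(A,X)&=\frac{L^2A}{q^5X}\max\Big\{1,\frac{LA}X\Big\}.
\end{align*}
Let $H=\min\{H_1,H_2\}$ for ordinary $A$, and $H=H_1$ for special $A$. Note that
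\begin{equation}\label{eq:N}
N(A,X)\ge XY_A/A\ge X/q^2 .
\end{equation}
Put $S_Y=LY^{3/2}$. The \emph{blocks} for label $A$ are the intervals $(jS_{Y_A},(j+1)S_{Y_A}]$ of integers that contain a position.

\begin{definition}
A set $\mathcal X$ of arrays is \emph{$L$-good} if there is a labeling with the following properties.
\begin{description}
\item[(G1)] Every interval $J$ contains $\lesssim|J|/A+1$ positions with label $A$. Every interval of positions without label $1$ has length $\lesssim1$.
\item[(G2)] For every threshold $\theta$, each class $(A,X)$ has a family $\mathcal F\ni\varnothing$ of subsets, called \emph{containers}. For every array in $\mathcal X$ with threshold $\theta$, its set of errors in the class lies in a container, and is itself a container if $A$ is ordinary. Moreover, for every $U\in\mathcal F$ and every union $I$ of $m$ blocks for label $A$,
\[
\log|\mathcal F|\lesssim H(A,X),\qquad |U|\lesssim E(A,X),\qquad
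|U\cap I|\lesssim\delta(A,X)|I|+m+H(A,X).
\]
\end{description}
We say that $\mathcal X$ is $L$-good \emph{with exponent $a$} if all hidden factors are at most $(\log n)^a$.
\end{definition}

Thus $E$ limits the number of errors, $H$ limits the number of bits needed to locate them, and $\delta$ prevents them from clustering. The next lemma is our main tool.

\begin{lemma}\label{lem:main}
For every $a$ there is $a'$ such that the following holds. Let $n\ge a'$, $(\log n)^{a'}\le q\le n$ and $q^4\le L\le n^{10}$. If $\mathcal X$ is $L$-good with exponent $a$, then some layer of arity at most $q^4(\log n)^{a'}$ maps $\mathcal X$ to a set that is $(L/q)$-good with exponent $a'$.
\end{lemma}

Here is the informal reason for the gain of $q$. The main group of errors consists of $L/q$ errors at distance $L/q$, described by $L/q^3$ bits. We spread them over random comparators of width about $L$, where left and right errors cancel. Random fluctuations leave $\sqrt{(L/q)(L/q^3)}=L/q^2$ errors. The variation of the density of a comparator across the group leaves another $(L/q)^2/L=L/q^2$. The labels serve to handle the rarer, more distant errors within the same layer.

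We finish this section by comparing goodness with simpler properties.

\begin{lemma}\label{lem:compare}
\textbf{(a)} In an $L$-good set, every array has disorder $\lesssim L^2/q$, and every error has distance $\lesssim L^2/q^2$.
\textbf{(b)} The set of arrays with disorder at most $L^2/q^5$ is $L$-good, with an absolute exponent.
\end{lemma}
\begin{proof}
(a) There are $O(\log^2n)$ classes, and each adds $\lesssim X\cdot E(A,X)\le L^2/q$ to the disorder. If a class contains an error, then $|\mathcal F|\ge2$. By~\eqref{eq:N}, this gives $1\lesssim H_1(A,X)\le L^2/(q^2X)$.

(b) Give label $1$ to all positions. As containers take all subsets of the class of size at most $s=2L^2/(q^5X)$. Since $N(1,X)=X$, we have $s\le2H(1,X)$. Also $\min\{X,s\}\lesssim E(1,X)$. The three bounds in (G2) follow.
\end{proof}

\section{Constant Depth}\label{sec:const}

\begin{theorem}\label{thm:const}
For every $d$ there is $c$ such that, for all $n\ge4$, there is a sorting network with $n$ inputs, depth $d$ and arity at most $n^{4/d}(\log n)^c$.
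\end{theorem}

We combine Lemma~\ref{lem:main} with the following starting point.

\begin{lemma}\label{lem:start}
Let $n=q^d$ with fixed $d\ge5$. There are two layers of arity $\lesssim q^4$ that map $\{0,1\}^n$ to an $(n/q)$-good set.
\end{lemma}

To deduce the theorem, we may assume that $d\ge5$ and that $n$ is large. Increasing $n$ by a factor of at most $4^d$, we may also assume that $n=q^d$. After the two layers of Lemma~\ref{lem:start}, apply Lemma~\ref{lem:main} with $L=q^{d-1},q^{d-2},\dots,q^4$. This takes $d-4$ layers and gives a $q^3$-good set. By Lemma~\ref{lem:compare}(a), all errors now have distance $\lesssim q^4$. Lemma~\ref{lem:finish} removes them with two more layers. The depth is $d$, and the arity is $\lesssim q^4=n^{4/d}$.

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Put $M=n/q^4$ and $L=n/q$. The first layer is any partition into $M$ comparators of size $q^4$. It has $(q^4+1)^M$ possible outputs. In the second layer, each position independently joins one of $M$ comparators, uniformly at random.

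For an output of the first layer, let $\Delta_C$ be the number of right errors minus the number of left errors received by $C$. For a set $\Gamma$ of $P$ comparators, the total numbers of right and left errors received have the same mean, which is at most $Pq^4$. By~\eqref{eq:bern}, with high probability
\[
\Big|\sum_{C\in\Gamma}\Delta_C\Big|\lesssim\sqrt{Pn}+M
\]
for all outputs and all $\Gamma$. With high probability we also have $|C\cap J|\lesssim1+|J|/M$ for all intervals $J$, and $|C\cap J|\ge|J|/(2M)$ once $|J|\ge M\log^2n$.

Suppose that $P$ comparators output a right error with distance in $[X/2,X)$; left errors are symmetric. If $X\ge4M\log^2n$, each of them has $\Delta_C\gtrsim X/M$. Hence $PX/M\lesssim\sqrt{Pn}+M$, which gives $P\lesssim nM^2/X^2$. For smaller $X$ this bound follows from $P\le M$. So
\[
P\lesssim\min\Big\{\frac L{q^3},\ \frac{L^3}{q^5X^2}\Big\}\le H(1,X).
\]
Indeed, the second term is at most $H_2(1,X)$, and the geometric mean of the two terms is $H_1(1,X)$.

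Give label $1$ to all positions. As containers take $\varnothing$ and all error sets that occur. Within a class, the errors of one comparator are consecutive in that comparator. Thus $\log|\mathcal F|\lesssim H(1,X)$. A container $U$ has size at most $X$, and for $X\ge M$ it has size $\lesssim PX/M\lesssim L^2/(q^2X)$. These bounds give $|U|\lesssim E(1,X)$. Finally, blocks have length $L\ge M$, so $|U\cap I|\lesssim P|I|/M\lesssim\delta(1,X)|I|$.
\end{proof}

\section{Growing Depth}\label{sec:general}

\begin{theorem}\label{thm:general}
For every $\varepsilon>0$ there is $c$ such that, for all $n\ge4$ and $k\ge(\log n)^c$, there is a $k$-sorting network with $n$ inputs and depth $\lceil(4+\varepsilon)\log_kn\rceil$.
\end{theorem}
\begin{proof}
Assume that $\varepsilon\le1$ and $k<n$. Taking $c$ large then forces $n$ to be large. Fix an integer $t\ge3$ with $2t/(2t-5)\le1+\varepsilon/16$, and put $\alpha=\log_kn$. If $\alpha\le10(t+1)/\varepsilon$, apply Theorem~\ref{thm:const} with the bounded depth $d=\lceil(4+\varepsilon)\alpha\rceil$. The arity is $\lesssim k^{4/(4+\varepsilon)}$, and hence at most $k$ for large $c$.

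Otherwise we work in phases of $t$ layers, so that the exponent in Lemma~\ref{lem:main} stays bounded. Let $q$ be the largest power of $4$ with $q^4(\log n)^{c_1}\le k$, where $c_1$ is large in terms of $t$. For large $c$, this $q$ exceeds any required power of $\log n$, and $\log_qn\le(4+\varepsilon/4)\alpha$.

Suppose that all current arrays have disorder at most $Q$, where $q^{2t+1}\le Q\le n^2$. Let $L$ be the least power of two with $L^2\ge q^5Q$. By Lemma~\ref{lem:compare}(b), the current set is $L$-good. Since $L\ge q^{t+3}$, we can apply Lemma~\ref{lem:main} $t$ times. By Lemma~\ref{lem:compare}(a), the disorder becomes $\lesssim L^2/q^{2t+1}\le4Qq^{4-2t}$. So it is at most $Q/q^{2t-5}$.

Starting from $Q=n^2$, we reach $Q<q^{2t+1}$ after at most $2\log_qn/(2t-5)$ phases. Now use Lemma~\ref{lem:finish} with $R=q^{2t+1}$. Replace each of its comparators by the network of Theorem~\ref{thm:const} of depth $2t+2$, which has arity $\lesssim q^4$. The total depth is at most
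\[
(1+\varepsilon/16)(4+\varepsilon/4)\alpha+4t+4\le(4+\varepsilon)\alpha.\qedhere
\]
\end{proof}

\section{One Layer}\label{sec:layer}

It remains to prove Lemma~\ref{lem:main}. Fix an $L$-good set $\mathcal X$, with its labels and containers. Put $K=L^2/q^4$, so that $H\le K/N$.

\paragraph*{Construction}
A comparator is named by a pair $C=(T,c)$. Its \emph{type} $T$ lies in $\{1,4,16,\dots,q\}$. Its \emph{center} $c$ is a multiple of $q^4T$ with $|c|\le n^{20}$. For real $i$, put $D(i,C)=S_T+|i-c|$. For $D\ge S_T$, define
\[
\beta_T(D)=\min\Big\{q^3,\Big(\frac D{LT}\Big)^2\Big\},\qquad
\gamma_T(D)=\frac{D\,\beta_T(D)}{q^4T},
\]
and let $\gamma(i,C)=\gamma_T(D(i,C))$. This will be roughly the gap between consecutive positions of $C$ near $i$. Writing $\beta=\beta_T(D)$, we have $\beta\ge T$ and
\begin{equation}\label{eq:gap}
D\ge LT\sqrt\beta,\qquad\gamma_T(D)\ge L\beta^{3/2}/q^4,\qquad\text{with equalities if }\beta<q^3.
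\end{equation}
In particular, $\gamma(i,C)\ge1$. For $D\in\{S_T,2S_T,4S_T,\dots\}$, the \emph{shell} $D$ of $C$ is the set of $i$ with $D\le D(i,C)<2D$.

Every position independently chooses one comparator, which we identify with the set of positions choosing it. If $i$ chooses $C$ and lies in its shell $D$, then the \emph{new label} of $i$ is $\beta_T(D)$. The choice depends on the old label $A$ of $i$.
\begin{itemize}
\item If $A=1$, then $i$ chooses $C$ with probability proportional to $1/\gamma(i,C)$.
\item If $1<A\le q^2$, it does the same, but only among comparators that give it an ordinary new label.
\item If $A>q^2$, it chooses uniformly among the comparators of type $T=Y_A$ with $|i-c|<S_T$. Its new label is then $Y_A$.
\end{itemize}
Let $p(i,C)$ be the probability that $i$ chooses $C$.

A given $i$ lies in the shell $D$ of $O(D/(q^4T))$ comparators of type $T$, and this is tight for $D=S_T$. Their weights $1/\gamma(i,C)$ sum to $O(1/\beta_T(D))$. Hence $W(i)=\sum_C1/\gamma(i,C)=\Theta(1)$, and the comparators giving new label $B$ have total weight $\lesssim1/B$. It follows that
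\[
p(i,C)\lesssim Y_A/\gamma(i,C)
\]
for every old label $A$; for special labels we used $\gamma_T(S_T)=S_T/q^4$. Put $w(J,C)=\sum_{i\in J}1/\gamma(i,C)$. Each of the $O(\log n)$ shells contributes $O(q^4T/\beta_T(D))$ to this sum, so $w(J,C)\lesssim q^4$.

For a set $U$ of positions and a set $\Gamma$ of comparators, the \emph{load} $\lambda(U,\Gamma)$ is the number of elements of $U$ that choose a member of $\Gamma$. Let $\mu(U,\Gamma)$ be its mean. By (G1) and~\eqref{eq:bern}, the following hold with high probability for all values of the parameters involved.
\begin{description}
\item[(R1)] The number of positions with old label $A$ in an interval $J$ that choose $C$ is $\lesssim1+(Y_A/A)\,w(J,C)$, and so is its mean. In particular, the arity is $\lesssim q^4$.
\item[(R2)] For an interval $J$ of positions, $|C\cap J|\gtrsim w(J,C)$ once $w(J,C)$ exceeds a suitable power of $\log n$.
\item[(R3)] The new labels satisfy (G1).
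\item[(R4)] For every container $U$ of a class $(A,X)$ and every $\Gamma$, with $h=H(A,X)+|\Gamma|$,
\[
|\lambda(U,\Gamma)-\mu(U,\Gamma)|\lesssim\sqrt{\mu(U,\Gamma)\,h}+h .
\]
In particular, $\lambda(U,\Gamma)\lesssim\mu(U,\Gamma)+h$.
\end{description}
For (R1) and (R2), split $J$ by shells, and in (R2) count only positions with label $1$. For (R3), note that such a position keeps its label with constant probability, and that special positions get smaller labels. For (R4), there are $|\mathcal F|\,n^{O(P)}$ pairs $(U,\Gamma)$ with $|\Gamma|=P$.

\paragraph*{Mean loads}
Fix a threshold $\theta$. For $C$ of type $T$, put $D_C=D(\theta,C)$, $\beta_C=\beta_T(D_C)$, $\gamma_C=\gamma_T(D_C)$ and $b_C=\max\{1,q^2/\beta_C\}$. Call a class $(A,X)$ \emph{central} if $A$ is ordinary and $X\le L$.

\begin{lemma}\label{lem:mean}
Let $U$ be a container of a class $(A,X)$, and let $\Gamma$ be a set of comparators.
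\begin{enumerate}
\item[(a)] $\mu(U,\Gamma)\lesssim H(A,X)+|\Gamma|\big(1+(qLY_A/X)^2\big)$.
\item[(b)] If the class is not central, then $\mu(U,\Gamma)\lesssim H(A,X)+\sum_{C\in\Gamma}b_C$.
\item[(c)] Let $V$ be the set of errors in central classes of an array from $\mathcal X$ with threshold $\theta$. Let $s_i$ be the sign of $i-\theta$. Then $|\sum_{i\in V}s_i\,p(i,C)|\lesssim b_C$ for every $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=Y_A$. In (a) and (b) we discard comparators of type less than $Y$, as $U$ cannot choose them.

(a) For each remaining $C$, the function $\gamma(\cdot,C)$ varies by a constant factor on a block. Define $f$ to be constant on every block, equal there to the maximum of $\min\{1,\sum_{C\in\Gamma}Y/\gamma(i,C)\}$. Then $\mu(U,\Gamma)\lesssim\sum_{i\in U}f(i)$ and $\sum_if(i)\lesssim|\Gamma|Yq^4$. Apply the last bound of (G2) to $I=\{f>s\}$. Here $m=|I|/S_Y\le\delta(A,X)|I|$, since $L\ge q^4$. Integrating over $s\in[0,1]$ gives
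\[
\mu(U,\Gamma)\lesssim H(A,X)+|\Gamma|Yq^4\delta(A,X),
\]
which is the claim.

(b) For comparators with $D_C\le4X$, use (a). Indeed, \eqref{eq:gap} gives $(qLY/X)^2\lesssim q^2/\beta_C$ for them. If $D_C>4X$, then $\mu(U,\{C\})\lesssim|U|Y/\gamma_C$. A non-central class has $E(A,X)\le L/(q^2\sqrt Y)$, and $Y\le\beta_C$. So this mean is $\lesssim L\sqrt{\beta_C}/(q^2\gamma_C)\le q^2/\beta_C$.

(c) We have $|V|\lesssim L/q$ and $\sum_{i\in V}|i-\theta|\lesssim L^2/q^2$. Left and right errors are equal in number, so $|\sum_{i\in V}s_i|$ is at most the number of errors outside $V$. This number is $\lesssim L/q^2$.

If $\beta_C\ge q^2/16$, the sum in (c) is $\lesssim|V|/\gamma_C\lesssim1$ by~\eqref{eq:gap}. Otherwise, $C$ gives an ordinary new label to every $i\in V$, because $D(i,C)\le2D_C$. The functions $\ln\gamma(\cdot,C)$ are $(3/L)$-Lipschitz, and hence so is $\ln W$. Excluding special new labels changes the normalization by $\lesssim q^{-2}$. Therefore
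\[
\Big|p(i,C)-\frac1{\gamma_CW(\theta)}\Big|\lesssim\frac1{\gamma_C}\Big(\frac{|i-\theta|}L+\frac1{q^2}\Big)\qquad(i\in V).
\]
The three bounds above now show that the sum is $\lesssim L/(q^2\gamma_C)\le b_C$.
\end{proof}

\paragraph*{Pieces}
By symmetry, it is enough to construct the new containers on the right of $\theta$. Fix a type $T$, a shell $D$ and a power of two $Z$. Put
\[
B=\beta_T(D),\qquad\gamma=\gamma_T(D),\qquad b=\max\{1,q^2/B\},\qquad r=\max\{1,\min\{Z,D\}/\gamma\}.
\]
The \emph{piece} of a comparator of type $T$ consists of its positions that lie in its shell $D$ and in $[\theta+Z/2,\theta+Z)$. Pieces belong to the new class $(B,Z)$. By (R1), each has size $\lesssim r$. Primes will denote the parameters of this class at scale $L/q$:
\begin{gather*}
E'=\min\Big\{\frac L{q^2\sqrt B},\frac{KY_B}Z\Big\},\qquad
\delta'=\frac{KY_B}{Z^2}+\frac1{q^4Y_B},\\
N'=\min\Big\{\frac Z{Y_B},\max\Big\{\frac{ZY_B}B,\frac{q^2Z^3}{BL^2Y_B^2}\Big\}\Big\},\qquad
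H_1'=\frac K{q^2N'},\qquad H_2'=\frac{KB}{q^3Z}\max\Big\{1,\frac{LB}{qZ}\Big\}.
\end{gather*}
We will often use that $H_1'\ge KY_B/(q^2Z)$.

For an old container $U$, let $U^*$ be the union of the pieces of all type-$T$ comparators chosen by elements of $U$. We need three more events. In them, $I$ is any union of $m$ blocks for label $B$ at scale $L/q$.
\begin{description}
\item[(R5)] Any $P$ pieces together have $\lesssim P|I|/\gamma+P+m$ positions in $I$.
\item[(R6)] If $U$ is a container of a class $(A,X)$ with $X>Z$, then $|U^*\cap I|\lesssim|U||I|/\gamma+H(A,X)+m$.
\item[(R7)] If $U$ is a container of a class $(1,X)$ with $X\le D/8$, then $\lesssim|U|/B+H(1,X)$ of its elements choose a type-$T$ comparator with $D/2\le D_C\le3D$.
\end{description}
These also hold with high probability for all parameters. Indeed, a block has length at least $q^3$, so by (G1) a given piece has on average $\lesssim|I|/\gamma$ positions in $I$. For (R5), apply~\eqref{eq:bern} to the $n^{O(P+m)}$ choices of comparators and blocks. For (R6), first condition on the choices made by $U$. They determine at most $|U|$ comparators. The positions that can lie in pieces are outside $U$, so their choices are still independent. Then take a union bound over $|\mathcal F|\,n^{O(m)}$ pairs $(U,I)$. In (R7), each element qualifies with probability $\lesssim D/(q^4T\gamma)=1/B$, and $\log n\lesssim H(1,X)$ unless $\mathcal F=\{\varnothing\}$.

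From now on, fix a layer satisfying (R1)--(R7). Let $\Lambda$ be a power of $\log n$ that is sufficiently large compared with all factors hidden so far. We may assume $q\ge\Lambda$.

We record an estimate for old classes $(A,X)$ with $X\gtrsim D$ and $Y=Y_A\le T$. Put $\rho_A=q^4Y/A\ge q^2$. By~\eqref{eq:gap},
\[
\frac{X^3}{AL^2Y^2}\gtrsim\frac{XT^2B}{AY^2}\ge\frac{XBY}{AT}=\frac{X\gamma\rho_A}D .
\]
Since also $D/Y\ge D/T=q^4\gamma/B\ge q^2\gamma/Y_B$, such classes satisfy
\begin{equation}\label{eq:far}
N(A,X)\gtrsim X\min\Big\{\frac1Y,\frac{\gamma\rho_A}D\Big\},\qquad
H(A,X)\lesssim\frac{KY_B}{q^2\gamma}\le\frac L{q^2\sqrt B}.
\end{equation}

Take an array from $\mathcal X$ with threshold $\theta$. A piece is \emph{dirty} if it contains an error after the layer. Call the triple $(T,D,Z)$ \emph{thin} if $B>4q^2$, $Z<D/8$ and $Z<\Lambda\gamma$. For a thin triple, a piece is \emph{exceptional} if its comparator receives a right error from a class with $X>D/8$. Other triples have no exceptional pieces.

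\begin{lemma}\label{lem:count}
The number $P$ of dirty pieces that are not exceptional satisfies
\begin{equation}\label{eq:goal}
Pr\lesssim K/Z+E'\qquad\text{and}\qquad P\lesssim H_1'.
\end{equation}
\end{lemma}

We first show how this lemma completes the proof of Lemma~\ref{lem:main}.

\paragraph*{The new containers}
A container of the new class $(B,Z)$ is a union of the following parts, taken for every $(T,D)$ with $\beta_T(D)=B$.
\begin{enumerate}
\item A union of initial segments of at most $P$ pieces. Here $P$ is the maximum, over all arrays, of the number in Lemma~\ref{lem:count}.
\item If the triple is thin, one set $U^*$ for each right class $(A,X)$ with $X>D/8$ and $Y_A\le T$. Here $U$ is any container of that class.
\end{enumerate}
The errors in a piece form an initial segment of it, and exceptional pieces are covered by parts of the second kind. So every new error set lies in a container, and is a container if $B$ is ordinary. The empty set is a container too. There are $\lesssim1$ parts, so it suffices to check the three bounds of (G2) for each part.

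Consider a part of the first kind. By~\eqref{eq:goal}, $Pr\lesssim KY_B/Z$. There are $n^{O(P)}$ choices for the part, and $P\lesssim H_1'$. If $B$ is ordinary, then~\eqref{eq:gap} also gives
\[
P\lesssim\frac KZ\max\Big\{\frac\gamma Z,\frac\gamma D\Big\}\le\frac KZ\max\Big\{\frac{LB^{3/2}}{q^4Z},\frac B{q^4}\Big\}\le H_2' .
\]
So $P\lesssim H'$ in all cases. The size of the part is $\lesssim K/Z+E'$, and by (R3) it is also $\lesssim Z/B+1$. We have $\min\{K/Z,Z/B\}\le L/(q^2\sqrt B)$, and the right-hand side is at least $1$. Hence the size is $\lesssim E'$. The last bound of (G2) follows from (R5), because
\[
\frac P\gamma\lesssim\frac{KY_B}{Z\min\{Z,D\}}\le\frac{KY_B}{Z^2}+\frac{KY_B}{D^2}\le\frac{KY_B}{Z^2}+\frac{Y_B}{q^4B}\le\delta'.
\]

Now consider a part $U^*$. Here $B=q^2Y_B$, $Z\lesssim\gamma$ and $r\lesssim1$. By~\eqref{eq:far}, the logarithm of the number of choices is $\lesssim H(A,X)\lesssim KY_B/(q^2Z)\le H'$. Next,
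\[
|U^*|\lesssim|U|\lesssim\frac{L^2T}{q^2D}=\frac{KY_B}\gamma .
\]
This is $\lesssim KY_B/Z$, and it is at most $L/(q^2\sqrt B)$ by~\eqref{eq:gap}. So $|U^*|\lesssim E'$. Finally, $|U|/\gamma\lesssim KY_B/Z^2\le\delta'$, and (R6) gives the last bound.

Together with (R3), this shows that the image of $\mathcal X$ is $(L/q)$-good.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\Gamma$ be the set of the $P$ comparators in question. For each old class, fix a container covering its errors; for ordinary labels, take the error set itself. We write $Y=Y_A$. Only classes with $Y\le T$ can send errors to $\Gamma$, and for special classes $Y=T$.

In Cases 1 and 2 we first derive an inequality for $Pr$ whose hidden factor does not depend on $\Lambda$. Terms of order $Pr/\Lambda$ are then absorbed into its left-hand side. After that, hidden factors may depend on $\Lambda$.

\medskip\noindent\textbf{Case 1: $Z\ge D/8$.}
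Here $r=\Theta(D/\gamma)=\Theta(q^4T/B)$, so $r=\Omega(qb)$. Let $i$ be an error in the piece of $C\in\Gamma$. After the layer, all positions of $C$ up to $i$ hold zeros. So $C$ received at least $|C\cap J|$ zeros to the right of $\theta+Z/4$, where $J=(\theta+Z/4,i]$. The last $D/32$ positions of $J$ have $\gamma(\cdot,C)=O(\gamma)$. By (R2), $C$ therefore received $\gtrsim r$ errors from classes with $X>Z/4$.

By (R1), such a class sends $\lesssim\rho_A$ errors to each comparator. So classes with $\rho_A<r/\Lambda$ can be ignored. Since $X\gtrsim D\ge LT\sqrt B$, Lemma~\ref{lem:mean}(a) and (R4) show that a class sends $\lesssim H(A,X)+Pb$ errors to $\Gamma$. The term $Pb$ is absorbed. Hence $Pr\lesssim H(A,X)$ for some class with $X>Z/4$, $Y\le T$ and $\rho_A\gtrsim r$.

For this class $\gamma\rho_A\gtrsim D$, so~\eqref{eq:far} gives
\[
Pr\lesssim\min\{KY/Z,\ L/(q^2\sqrt B)\}.
\]
If $A$ is special, then $q^2=\rho_A\gtrsim q^4T/B$, so $Y=T\lesssim Y_B$. Otherwise $Y=1$. In both cases $Pr\lesssim E'$. Moreover,
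\[
P\lesssim\frac{KT}{Zr}\lesssim\frac{KB}{q^4Z}\le\frac{KY_B}{q^2Z}\le H_1'.
\]

\medskip
In the remaining cases $Z<D/8$. Every $C\in\Gamma$ then has $7D/8\le D_C\le3D$. So $\gamma_C=\Theta(\gamma)$ and $b_C=\Theta(b)$. Call a class \emph{near} if $X\le D/8$, and \emph{far} otherwise. Positions $i$ of near classes satisfy $D(i,C)\ge3D/4$.

\medskip\noindent\textbf{Case 2: $\Lambda b\gamma\le Z<D/8$.}
Here $r=Z/\gamma\ge\Lambda b$. After the layer, each $C\in\Gamma$ holds zeros in all its positions up to $\theta+Z/2$. The number of right errors minus the number of left errors in $C$ is not changed by sorting. By (R2), this difference is $\gtrsim r$. We sum it over $\Gamma$ and bound the sum class by class.

Put $\rho=XY/(A\gamma)$ for a near class, and $\rho=\rho_A$ for a far class. Call a class \emph{significant} if $\rho\ge r/\Lambda$ and one of its positions can choose a member of $\Gamma$. There are three kinds of contributions.
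\begin{itemize}
\item For a class that is not significant, both the load and its mean are $\lesssim Pr/\Lambda$, by (R1).
\item A significant non-central class has load $\lesssim H(A,X)+Pb$, by Lemma~\ref{lem:mean}(b) and (R4).
\item The mean loads of all central classes, taken with signs, sum to $\lesssim Pb$ by Lemma~\ref{lem:mean}(c). A central class with error set $U$ has mean load $\lesssim P|U|/\gamma$, and $|U|/\gamma\lesssim L/(q\gamma)\le b^2$. By (R4), its load deviates from the mean by
\[
\lesssim\sqrt{P|U|H(A,X)/\gamma}+H(A,X)+Pb .
\]
\end{itemize}
Absorb the terms $Pb$ and $Pr/\Lambda$. We find that $Pr\lesssim H(A,X)$ for a significant class, or $Pr\lesssim|U|H(A,X)/Z$ for a significant central class.

In the second alternative $|U|\lesssim L/q$, so it implies the first one when $Z>L/q$. A significant central class also has $X/A\ge1$. Therefore $|U|\lesssim X/A$ by (G1), and $|U|H(A,X)\lesssim K$ by~\eqref{eq:N}. Thus one of the following holds:
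\begin{equation}\label{eq:alt}
Pr\lesssim H(A,X)\ \text{ for a significant class,}\qquad\text{or}\qquad Z\le L/q\ \text{ and }\ Pr\lesssim K/Z .
\end{equation}

\emph{Suppose that the first option holds with a far class.} Then $\gamma\rho_A\gtrsim Z$. If $A$ is ordinary, \eqref{eq:far} gives $N(A,X)\gtrsim Z$. If $A$ is special, then $q^2\gamma\gtrsim Z$. In both cases \eqref{eq:far} yields $Pr\lesssim E'$. It also yields $P\lesssim KY_B/(q^2\gamma r)\le H_1'$.

\emph{Suppose otherwise.} A significant near class has $XY/A\gtrsim Z$, so $H(A,X)\lesssim K/Z$ by~\eqref{eq:N}. Hence $Pr\lesssim K/Z$ under either option of~\eqref{eq:alt}. It remains to prove that $PN'\lesssim K/q^2$.

First assume that $Z\le L/q$, or that the near class is special. We claim that $B$ is ordinary and $Z\lesssim L/\sqrt B$. If $Z\le L/q$, then $\gamma\le L/q$, and the claim follows from~\eqref{eq:gap}. If the class is special, it can reach $\Gamma$ only when $3D/4<2S_T$. Then $B\le4T\le4q$ and $Z\lesssim X/q^2\lesssim LT^{3/2}/q^2\le L/\sqrt T$, which proves the claim. Now $P\lesssim K\gamma/Z^2$ and $Z\ge b\gamma=L\sqrt B/q^2$, so
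\[
PN'\lesssim\frac{K\gamma}{Z^2}\cdot\frac ZB\max\Big\{1,\frac{q^2Z^2}{L^2}\Big\}
=\frac K{q^2}\max\Big\{\frac{L\sqrt B}{q^2Z},\frac{Z\sqrt B}L\Big\}\lesssim\frac K{q^2}.
\]

Next assume that $Z>L/q$ and that the near class is ordinary. Since $X/A\gtrsim Z$,
\[
P\lesssim\frac{H_2(A,X)}r\lesssim\frac{K\gamma}{qZ^2}\max\Big\{1,\frac LZ\Big\}.
\]
So it is enough to check that
\begin{equation}\label{eq:Nprime}
N'\le\frac{Z^2}{q\gamma}\min\Big\{1,\frac ZL\Big\}.
\end{equation}
We use $Z\ge\max\{L/q,\gamma\}$ and~\eqref{eq:gap}.
\begin{itemize}
\item If $B\le q^2$, then $N'=\min\{Z,q^2Z^3/(BL^2)\}$ and $q\gamma\le LB/q^2\le L$. Use the first term when $Z\ge L$, and the second when $Z<L$.
\item If $q^2<B<q^3$, then $q\gamma=LY_B^{3/2}\ge L$ and $N'\le\min\{Z,Z^3/(q\gamma)^2\}$. Use the geometric mean of the two terms when $Z\ge L$, and the second term when $Z<L$.
\item If $B=q^3$, then $Z\ge\gamma\ge L$ and $N'\le Z/q\le Z^2/(q\gamma)$.
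\end{itemize}
This proves~\eqref{eq:Nprime}.

\medskip\noindent\textbf{Case 3: $Z<D/8$ and $Z<\Lambda b\gamma$.}
Here $r\lesssim b$. Suppose first that $B\le4q^2$. We simply count all comparators of type $T$ with $D_C\le3D$, which gives $P\lesssim D/(q^4T)=L\sqrt B/q^4$. We have $b\le4q^2/B$ and $Z\lesssim b\gamma\lesssim L\sqrt B/q^2$. In particular $Z\lesssim L/q$, so $N'\lesssim Z/B$. Hence
\[
Pr\lesssim\frac L{q^2\sqrt B}\lesssim\frac KZ,\qquad
PN'\lesssim\frac{L\sqrt B}{q^4}\cdot\frac L{q^2\sqrt B}=\frac K{q^2}.
\]

Now suppose that $B>4q^2$. Then the triple is thin and $r\lesssim1$. Each $C\in\Gamma$ received a right error $i$ of distance at least $Z/2$. Its piece is not exceptional, so $i$ belongs to a near class, with $X\ge Z$. As $D(i,C)\ge3D/4$, the new label of $i$ is at least $B/4>q^2$. Only positions with old label $1$ can get a special label. Therefore (R7) gives
\[
P\lesssim\max_{X\ge Z}\Big(\frac{E(1,X)}B+H(1,X)\Big)\le\frac K{Y_BZ}+H(1,Z)\lesssim\frac KZ .
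\]
This proves the first bound in~\eqref{eq:goal}. If $B<q^3$ or $Z\le L$, then $Z\lesssim LY_B^{3/2}/q$. So $N'\lesssim Z/q^2$, and the second bound follows. Finally, let $B=q^3$ and $Z>L$. Then $Y_B=q$ and $H(1,Z)\le H_2(1,Z)=K/(qZ)$. Hence $P\lesssim K/(qZ)\le H_1'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica}, 3:1--19, 1983.

\bibitem{Batcher} K.~E.~Batcher. Sorting networks and their applications. In \emph{AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem{Chvatal} V.~Chv\'atal. Lecture notes on the new AKS sorting network. Technical report, Rutgers University, 1992. doi:10.7282/T379487B.

\bibitem{DKP22} N.~Dobrokhotova-Maikova, A.~Kozachinskiy and V.~Podolskii. Constant-depth sorting networks. In \emph{ITCS}, 2023. arXiv:2208.08394.

\bibitem{DKP24} N.~Dobrokhotova-Maikova, A.~Kozachinskiy and V.~Podolskii. Towards simpler sorting networks and monotone circuits for majority. In \emph{APPROX/RANDOM}, 2024. arXiv:2310.12270.

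\bibitem{Goodrich} M.~T.~Goodrich. Spin-the-bottle sort and annealing sort: oblivious sorting via round-robin random comparisons. arXiv:1011.2480, 2010.

\bibitem{Kahale} N.~Kahale, T.~Leighton, Y.~Ma, C.~G.~Plaxton, T.~Suel and E.~Szemer\'edi. Lower bounds for sorting networks. In \emph{STOC}, 1995.

\bibitem{Knuth} D.~E.~Knuth. \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}. Addison-Wesley, second edition, 1998.

\bibitem{Leighton} T.~Leighton. Tight bounds on the complexity of parallel sorting. \emph{IEEE Transactions on Computers}, 34(4):344--354, 1985.

\bibitem{OT} S.~Olesker-Taylor. A randomised approach to distributed sorting. arXiv:2502.05082, 2025.

\bibitem{PP} B.~Parker and I.~Parberry. Constructing sorting networks from $k$-sorters. \emph{Information Processing Letters}, 33(3):157--162, 1989.

\bibitem{Paterson} M.~S.~Paterson. Improved sorting networks with $O(\log N)$ depth. \emph{Algorithmica}, 5:75--92, 1990.

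\end{thebibliography}

\end{document}
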